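# Spin-1/2 J₁–J₂ Heisenberg antiferromagnet on the triangular lattice: a proof of order by disorder near saturation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For 1/8 < J₂/J₁ < 1, exact spectra of up to 28 sites led Lecheminant, Bernu, Lhuillier and Pierre to conclude that quantum fluctuations select collinear order among the four-sublattice states. We prove this selection for the same spin-1/2 Hamiltonian at large magnetization, on the whole interval except at J₂/J₁ = 1/3. On all large samples we determine the energies and symmetries of the top of the four-sublattice tower, and find the collinear levels lowest. In the thermodynamic limit, on an interval of fields below saturation, every ground state has long-range order breaking the threefold rotation symmetry. The order parameter is asymptotically as large as in a collinear state.

## I. Introduction

An ordered antiferromagnet leaves two signatures. A finite sample has a tower of low levels whose quantum numbers reflect the order [1]. A very large sample has correlations that do not decay. The first signature is accessible to diagonalization, but only the second establishes a broken symmetry.

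The distinction matters most when several orders have the same classical energy. Fluctuations then choose among them, by the mechanism of order by disorder [2]. A standard example is the triangular lattice with first- and second-neighbor couplings,

$$\mathcal H=2J_1\sum_{\langle x,y\rangle}\mathbf s_x\cdot\mathbf s_y+2J_2\sum_{\langle\langle x,y\rangle\rangle}\mathbf s_x\cdot\mathbf s_y ,\qquad J_1=1,\quad J_2=\alpha .$$

Jolicoeur et al. [3] found a continuum of four-sublattice classical ground states for $1/8<\alpha<1$. Spin waves favor the collinear ones [4]. For spin 1/2, Lecheminant et al. [5] classified the four-sublattice tower $\{{}^4\tilde E\}$ and the collinear tower $\{{}^2\tilde E\}$ by the representations $\Gamma_1,\dots,\Gamma_5$ of $S_4$. They saw the second tower detach from the first for $N=16$ and $28$.

Later numerical work supports collinear (stripe) order, with and without a field [6]. The work closest to ours is that of Ye and Chubukov [7], who used the dilute Bose gas approximation near saturation. They found the canted stripe state over most of the interval, with exceptions near $\alpha=1/3$ and, for spin 1/2, near $\alpha=1/8$. None of these studies is a proof. Order by disorder has been proved in other models, classical or of large spin, by reflection positivity [8]. We know of no earlier proof for $\mathcal H$.

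We take spin 1/2, $1/8<\alpha<1$, and periodic rhombic samples of even side with $N$ sites. Let $E_F$ be the ferromagnetic energy and $h_s=8(1+\alpha)$ the saturation field. Set

$$\kappa_0=2\sqrt{(9\alpha-1)(1-\alpha)},\qquad \kappa_1=4\sqrt\alpha,\qquad\text{so that}\quad \kappa_1^2-\kappa_0^2=4(3\alpha-1)^2. \tag{1}$$

Constants $C,\gamma>0$ depend only on $\alpha$, unless a subscript shows otherwise. We establish two results.

**Theorem A.** *Let $N$ be large and $2\le n\le\sqrt{\log N}/C$. Exactly $(n+1)(n+2)/2$ multiplets of spin $S=N/2-n$ lie below $E_F-h_sn+\gamma/N$. They can be labeled by integers $n_a\geq0$ with $n_1+n_2+n_3=n$, so that*

$$E=E_F-h_sn+\frac{4\pi(1+O(\eta))}{N\log N}\Big[\kappa_0\frac{n(n-1)}2+(\kappa_1-\kappa_0)(n_1n_2+n_2n_3+n_3n_1)\Big], \tag{2}$$

*where $\eta=(n+\log\log N)/\log N$. If $\alpha\ne1/3$, the lowest three form $\Gamma_1+\Gamma_3$ for even $S$ and $\Gamma_4$ for odd $S$. They lie at least $2\pi(\kappa_1-\kappa_0)(n-1)/(N\log N)$ below the others.*

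Let $u_1=(1,0)$, $u_2=(1/2,\sqrt3/2)$, $u_3=u_2-u_1$ and $\omega=e^{2\pi i/3}$. The order parameter for the threefold rotations is

$$\mathcal O=\sum_x\sum_{j=1}^3\omega^j\,\mathbf s_x\cdot\mathbf s_{x+u_j}.$$

**Theorem B.** *Let $\alpha\neq1/3$ and $\epsilon>0$. Let $\mu=h_s-h>0$ be small enough, and put $\rho=\mu\log(1/\mu)/(4\pi\kappa_0)$. On all sufficiently large samples of side $2^j$, every ground state of $\mathcal H-hS^z$ satisfies*

$$|\langle N/2-S^z\rangle-\rho N|\le\epsilon\rho N,\qquad \langle\mathcal O^\dagger\mathcal O\rangle^{1/2}\ge(1-\epsilon)\,2\rho N .$$

The field is fixed as $N\to\infty$, so this is true long-range order. A four-sublattice state with weights $p_a$ on its three wave vectors has $|\mathcal O|\simeq2\rho N|\sum_a p_a\omega^a|$. Only the collinear states reach $2\rho N$.

Section II bounds $\mathcal H$ below by a solvable model of magnons in three valleys. Section III gives matching trial states and proves Theorem A. Section IV excludes large domain walls and proves Theorem B.

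## II. A solvable model of magnons in three valleys

### A. The magnon gas

A reversed spin is a hard-core boson $b_x^\dagger$. Let $d$ run over the twelve first- and second-neighbor vectors, with $J_d=1$ or $\alpha$. Then

$$\mathcal H=E_F-h_sn+T+V .$$

Here $n$ counts the bosons, $T$ is the one-body operator with dispersion

$$\varepsilon(p)=\sum_dJ_d\cos(p\cdot d)+2(1+\alpha),$$

and $V$ is the pair repulsion equal to $2J_d$ at separation $d$. We also set $V=2$ at zero separation, which has no effect on hard-core states. Lower bounds may then be proved without the hard core.

We have $\varepsilon\ge0$, with equality only at the midpoints $M_1,M_2,M_3$ of the zone edges [3]. We call these the valleys. Their plane waves $e_a(x)=e^{iM_a\cdot x}=\pm1$ satisfy $e_a(u_j)=1$ exactly when $j=a$. Expansion gives

$$\varepsilon(M_a+k)=k\cdot K_ak+O(k^4),\qquad K_1=\tfrac12\,\mathrm{diag}(9\alpha-1,\;3-3\alpha),$$

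and $K_2,K_3$ are the rotations of $K_1$ by $60^\circ$ and $120^\circ$. The area per site is $\sqrt3/2$. The numbers

$$\kappa_{ab}=\tfrac2{\sqrt3}\sqrt{\det(K_a+K_b)}$$

equal $\kappa_0$ for $a=b$ and $\kappa_1$ otherwise. The solvable model is the operator $\mathcal K$ that multiplies $e_{a_1}\otimes\dots\otimes e_{a_n}$ by $\sum_{i<j}\kappa_{a_ia_j}$. Its eigenvalues are the bracket in (2).

The logarithmic coupling of a planar Bose gas is due to Schick. It was proved by Lieb and Yngvason, whose method of small boxes we also use [9]. The form of the localized kinetic energy below comes from Ref. [10].

### B. Kinetic energy in a box

Summing a function over a rhombus of two adjacent triangles annihilates each $e_a$. The squared symbols of the three rhombus sums are therefore at most $C\varepsilon$. By Scheiderer's theorem, every nonnegative trigonometric polynomial in two variables is a finite sum of squares of real trigonometric polynomials [11]. Hence

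$$T=\sum_jD_j^\dagger D_j,\qquad D_je_a=0,$$

with finite-range convolutions $D_j$. Three are positive multiples of the rhombus sums, and the others are self-adjoint. In each case $D_j^\dagger$ is a translate of $D_j$.

A *box* $B$ is a parallelogram along $u_1,u_2$ with sides $\ell$ or $2\ell$, where $\ell$ is even. We speak of squares in these coordinates. Let $T_B$ retain the terms $|D_ju(x)|^2$ supported in $B$, and let $H_B=T_B+V_B$. Let $P$ project on the three $e_a$ in $\ell^2(B)$, and set $Q=1-P$ and $n_+=\sum_iQ_i$.

The sums over two rhombi that share a triangle differ by $u(x)-u(x\pm2u_j)$. Every such difference along $u_1$ or $u_2$ in $B$ arises from rhombi in $B$. The Poincaré inequality on the four sublattices thus controls the distance of $u$ from the span of $1,e_1,e_2,e_3$. The rhombus sums control the constant component. Therefore $T_B\ge4\gamma\ell^{-2}Q$ for some $\gamma>0$.

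Fix $0<\delta\le1/4$. Let $0\le\chi\le1$ be a smooth function of $x/\ell$ that vanishes near $\partial B$ and equals 1 on a parallelogram filling a fraction $1-\delta$ of $B$. We claim that there is a $\beta$ such that, for large $\ell$,

$$T_B\ge(1-\delta)\,Q\chi\tilde T\chi Q+2\gamma\ell^{-2}Q,\qquad \tilde T=(T-\beta\ell^{-2})_+ . \tag{3}$$

Split $u=Qu$ into its spectral parts $u_<$ and $u_>$ for $T_B$, at the level $\beta_0\ell^{-2}$. Since $\|[D_j,\chi]\|\le C_\delta/\ell$,

$$\|\tilde T^{1/2}\chi u_>\|\le(1+C_\delta\beta_0^{-1/2})\|T_B^{1/2}u_>\| .$$

For $u_<$ we use $\tilde T\le\ell^2T^2/\beta$ and the identity

$$D^\dagger D\chi=\chi D^\dagger D+[D^\dagger,\chi]D+[D,\chi]D^\dagger+[D^\dagger,[D,\chi]].$$

They give $\|\tilde T^{1/2}\chi u_<\|\le C_{\delta,\beta_0}\beta^{-1/2}\|T_B^{1/2}u_<\|$. The last term of (3) uses at most half the energy of $u_<$ and a fraction $2\gamma/\beta_0$ of that of $u_>$. Choosing $\beta_0$ large and then $\beta$ large proves (3). Note that $\gamma$ does not depend on $\delta$.

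On the whole periodic sample, (3) holds directly with $\ell^2=N$, $\chi=1$, $\delta=0$ and $\beta=2\gamma$, after decreasing $\gamma$ if necessary.

### C. Two magnons

Let $\square=\{0,u_1,u_2,u_1+u_2\}$. For a two-particle function $f$ define

$$f_{ab}(x)=\frac1{16}\sum_{y,y'\in x+\square}e_a(y)e_b(y')f(y,y'),\qquad [f]^2=\sum_{x,a,b}\kappa_{ab}|f_{ab}(x)|^2 .$$

Any two sites of $\square$ interact, so $[f]^2\le C\langle f,Vf\rangle$. For $\ell^2\le N$ there is also the sharp bound

$$[f]^2\le\frac{\log\ell^2+C_\beta}{4\pi}\,\langle f,(\tilde T_1+\tilde T_2+\gamma\ell^{-2})f\rangle . \tag{4}$$

To prove it, fix the total momentum $q$. The best constant is the norm of the $9\times9$ matrix $N^{-1}\sum_pv(p)v(p)^\dagger/E(p)$, where

$$E(p)=\tilde\varepsilon(p)+\tilde\varepsilon(q-p)+\gamma\ell^{-2},\qquad v_{ab}(p)=\sqrt{\kappa_{ab}}\,d_a(p)\,d_b(q-p).$$

Here $\tilde\varepsilon$ is the symbol of $\tilde T$, and $d_a(p)=\frac14\sum_{y\in\square}e_a(y)e^{ip\cdot y}$ satisfies $d_a(M_b)=\delta_{ab}$.

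The sum is $O(1)$ outside the nine regions where $k=p-M_a$ and $k'=q-p-M_b$ are both small. In region $(a,b)$ put $s^2=k^2+k'^2+\ell^{-2}$. The summand there is

$$\frac{\kappa_{ab}\,|ab\rangle\langle ab|}{k\cdot K_ak+k'\cdot K_bk'+\ell^{-2}}+O_\beta(s^{-1}+\ell^{-2}s^{-4}).$$

Since $k+k'$ is fixed, completing the square bounds the denominator below by $(k-k_*)\cdot(K_a+K_b)(k-k_*)+\ell^{-2}$ for some $k_*$. The momentum spacing is $O(1/\ell)$, so the sums equal integrals up to $O_\beta(1)$. The error term contributes $O_\beta(1)$. The main term contributes at most $(\log\ell^2+C)|ab\rangle\langle ab|/4\pi$. The nine projections are orthogonal, and (4) follows.

### D. Any number of magnons

**Lemma 1.** *For $n$ particles, distinguishable or not, in a large box or on the whole sample (where $\delta=0$),*

$$H_B\ge\gamma\ell^{-2}n_++\frac{4\pi(1-3\delta)}{|B|(\log|B|+C_\delta n)}\;\mathcal K P^{\otimes n}. \tag{5}$$

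*Proof.* Set $t=(1-\delta)Q\chi\tilde T\chi Q+\gamma\ell^{-2}Q$. Expand $1=\prod_i(P_i+Q_i)$, and keep in $\sum_it_i$ only the terms with one or two factors $Q$. Use also $V_{ij}\ge V_{ij}\prod_{l\ne i,j}P_l$. Then

$$H_B-\gamma\ell^{-2}n_+\ge\sum_{i<j}h_{ij}\prod_{l\ne i,j}P_l,$$

$$h_{12}=(t_1+t_2)Q_1Q_2+\frac{\gamma}{n\ell^2}(Q_1P_2+P_1Q_2)+V_{12}.$$

Write $f=f_0+f_1+f_2$ according to the number of factors $Q$. Restrict the seminorm $[\,\cdot\,]$ to those $x$ with $\chi=1$ on $x+\square$. Then:

- $[f_0]^2\ge(1-2\delta)\langle f_0,\mathcal Kf_0\rangle/|B|$;
- $[f_1]^2\le C\ell^{-2}\|f_1\|^2$, because the kernel of $P$ is at most $3/|B|$;
- $[f_2]^2\le\frac{\log\ell^2+C_\delta}{4\pi(1-\delta)}\langle f_2,(t_1+t_2)f_2\rangle$, by (4) applied to $\chi_1\chi_2f_2$.

The inequality $[f_0]\le[f]+[f_1]+[f_2]$ and Cauchy–Schwarz give

$$[f_0]^2\le\frac{\log|B|+C_\delta n}{4\pi(1-\delta)}\langle f,h_{12}f\rangle .$$

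Summing over pairs proves (5). ∎

We also need a crude bound valid at all densities. For hard-core states in a square $U$ of side $s=2^j\ge2$,

$$n_U(n_U-1)\le Cs^2\log(2s)\,H_U . \tag{6}$$

Indeed, two particles have energy at least $1/(Cs^2\log2s)$. For large $s$ this is Lemma 1. For bounded $s$ it holds because $V$ is positive definite on the kernel of $T_U$. Grouping particles in pairs gives $H_U\ge(n_U-1)/(Cs^2\log2s)$.

For $2\le n_U\le s^2$, divide $U$ into equal squares of side at least 2, whose number lies between $n_U/8$ and $n_U/2$. Summing the last bound over these squares gives (6).

## III. Spectra of large periodic samples

Write $L=\log N$. We use either all three valleys with $n\le\sqrt L$, or one valley with $n\le L^2$. Let $q$ be the number of valleys used, and set $R^2=N/(q^nn^2L^2)$.

Let $|r|_{ab}$ be a constant multiple of $(r\cdot(K_a+K_b)^{-1}r)^{1/2}$, with the constant chosen so that $|r|_{ab}\le1$ for $|r|\le2$. For a string $\mathbf a=(a_1,\dots,a_n)$ define

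$$f_{ab}(r)=\min\Big\{1,\frac{\log_+|r|_{ab}}{\log R}\Big\},\qquad \Psi_{\mathbf a}=N^{-n/2}\prod_ie_{a_i}(x_i)\prod_{i<j}f_{a_ia_j}(x_i-x_j).$$

These functions obey the hard core and are annihilated by $V$. Their Gram matrix has entries $\delta_{\mathbf{ab}}+O(n^2R^2/N)$.

For two particles, the diagonal matrix element of $T$ is

$$-\frac1{2N}\sum_{r,d}J_d\,(e_a(d)+e_b(d))\,(f_{ab}(r+d)-f_{ab}(r))^2=\frac{4\pi\kappa_{ab}}{N\log R^2}+O\Big(\frac1{NL^2}\Big).$$

This follows by comparing the sum with $\frac2{\sqrt3}\int\nabla f\cdot(K_a+K_b)\nabla f$.

An off-diagonal element between $(a,b)$ and $(a',b')$ requires equal total momenta, and hence $a\ne a'$. The pair dispersion then vanishes at both $M_a$ and $M_{a'}$, so it is at most $C|p-M_a|^2|p-M_{a'}|^2$. With $\nabla^2$ the lattice Laplacian, the element is at most

$$CN^{-1}\|\nabla^2f_{ab}\|_2\|\nabla^2f_{a'b'}\|_2=O(1/NL^2).$$

For $n$ particles, use $T(e_ag)=e_a\sum_dJ_de_a(d)[g(\cdot+d)-g]$, which is a sum of second differences. When $T_i$ acts on the product, there are two kinds of terms.

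- Two factors are differenced. These terms total $O(n^3R^2/N^2)$, since $\sum_r|\nabla f|\le CR$.
- One factor $f(x_i-x_j)$ carries a second difference, whose $\ell^1$ norm is bounded. Replacing the factors of all other pairs by 1 costs $O(n^4R^2/N^2)$ in total, and leaves the two-particle elements.

The matrices have size $q^n$. By the choice of $R$, on the span of the $\Psi_{\mathbf a}$ the Gram matrix is $1+O(L^{-2})$, and the energy matrix is at most

$$\frac{4\pi(1+C/L)}{N\log R^2}\,\mathcal K . \tag{7}$$

We can now prove Theorem A. Take $q=3$, so that $\log R^2=L(1+O(\eta))$. The map $e_{a_1}\otimes\dots\otimes e_{a_n}\mapsto\Psi_{\mathbf a}$ commutes with particle permutations and with the space group. Apply the min–max principle to (5) and (7) in each symmetry sector of the bosonic space.

For $n^2\le L/C$ all the trial energies are below $\gamma/N$. We obtain (2), and (5) shows that there is no further level below $\gamma/N$. A state of this sector with total spin above $N/2-n$ has $T+V\ge h_s$. The levels (2) therefore have spin exactly $N/2-n$.

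Their symmetries are those of the valley states. The momentum is $\sum_a n_aM_a$, and the point group permutes the $n_a$. In the notation of Ref. [5], the permutations of one triple span the following representations.

| $(n_1,n_2,n_3)$ | All of equal parity | Otherwise |
|---|---|---|
| three equal | $\Gamma_1$ | – |
| exactly two equal | $\Gamma_1+\Gamma_3$ | $\Gamma_4$ |
| all distinct | $\Gamma_1+\Gamma_2+2\Gamma_3$ | $\Gamma_4+\Gamma_5$ |

The sum $n_1n_2+n_2n_3+n_3n_1$ vanishes for the permutations of $(n,0,0)$ and is at least $n-1$ otherwise. If $\alpha\neq1/3$, the resulting gap exceeds the error $O(n^2\eta)$ by the required margin when $n^2\le L/C$. Since $N/2$ is even, $n$ and $S$ have the same parity. This proves Theorem A.

The number of levels is that of $\{{}^4\tilde E\}$ at this spin, and the lowest three have the symmetries of $\{{}^2\tilde E\}$.

## IV. Collinear order in the thermodynamic limit

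Lemma 1 shows that a ground state is locally collinear. It does not exclude a patchwork of large domains. The usual Peierls argument is unavailable, because the three orders are exchanged by lattice rotations, which change the shape of a domain. (Peierls conditions for gapless quantum magnets are studied in Ref. [12].)

We instead locate the walls by weak measurements and discard them. We then cover the sample with domains of a single orientation, taken from independent copies of the ground state. Gluing costs less than a wall, so large walls must be rare.

From now on $\alpha\ne1/3$ and $L=\log(1/\mu)$. Let $\xi$ be the power of two in $[\mu^{-1/2},2\mu^{-1/2})$. We divide the sample into square *cells* of side $\xi$ and set $\nu=\rho\xi^2$. Thus $\nu\asymp L$ and $\mu\nu\asymp\rho$. The symbol $o(1)$ refers to $\mu\to0$, uniformly in $N\ge N(\mu)$. We average the given ground state over translations and threefold rotations, which changes neither quantity in Theorem B.

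### A. The energy of a cell

Let $eN$ be the ground-state energy of $T+V-\mu n$. Then

$$e\le-(1-o(1))\,\mu\rho/2 . \tag{8}$$

To see this, take the one-valley state of Section III with $n\simeq L^{3/2}$ particles, on a periodic sample of side $\ell'\simeq\sqrt{n/\rho}$. By (7), $T+V\le(1+o(1))\mu n/2$.

Extend the state periodically and multiply it by $\prod_i\chi_0(x_i)$. Here $\chi_0$ is supported in a square of side $(1+\delta)\ell'$, and the squares of its periodic translates sum to 1. This standard cutoff preserves the norm and costs $Cn/(\delta\ell')^2=o(\mu n)$. Packing the sample with such squares and letting $\delta\to0$ gives (8).

For a region $U$, put

$$\mathcal E_U=\sum_{x\in U}\Big(\sum_j|(D_jb)_x|^2+\sum_dJ_dn_xn_{x+d}-\mu n_x-e\Big),\qquad |F|^2=F^\dagger F .$$

We write $(T+V)_U$ for the first two terms.

Apply Lemma 1 to a box with $\nu_B=\rho|B|$ large and fixed. Let $n_{\max}$ be the largest of its three valley occupations. On the range of $P^{\otimes n}$ we have $\sum_{a<b}n_an_b\ge n(n-n_{\max})/2$. On its complement, the gap $\gamma/\ell^2$ is much larger than $\mu\nu_B$. Hence, for $n\le\lceil10\nu_B\rceil$,

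$$H_B-\frac{\gamma n_+}{2\ell^2}\ge(1-3\delta-o(1))\frac{\mu}{2\nu_B}\Big[n(n-1)+\Big(\frac{\kappa_1}{\kappa_0}-1\Big)n(n-n_{\max})\Big].$$

For larger $n$, divide the particles into groups of size $\lceil10\nu_B\rceil$ and drop the repulsion between groups. For small $\delta$ the left side is then at least $2\mu n$.

Now complete the square in $n$, use (8), and let $\delta\to0$ and $\nu_B\to\infty$ slowly as $\mu\to0$. With $\ell$ a power of two, we obtain

$$\mathcal E_B+o(\mu\nu_B)\ge\frac\mu C\Big[(\sqrt n-\sqrt{\nu_B})^2+n-n_{\max}\Big]+\frac{n_+}{C\ell^2}. \tag{9}$$

In each cell $c$ fix a function $0\le g\le1$ that is constant on $2\times2$ plaquettes and vanishes near $\partial c$, with $|\nabla g|\le C/\xi$ and $\sum g^2\ge\xi^2/4$. For $y\in\mathbb C^3$ define

$$A_{c,a}=\frac{\sum_xg^2e_ab_x}{\sqrt\rho\,\sum_xg^2},\qquad \Delta_c(y)=\frac1\nu\sum_{x\in c}\Big\langle\Big|b_x-\sqrt\rho\sum_ay_ae_a(x)\Big|^2\Big\rangle .$$

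Let $\mathcal M\subset\mathbb C^3$ be the three circles of unit vectors with a single nonzero component. These represent the collinear states.

**Lemma 2.** *There is $\epsilon_\mu=o(1)$ such that $X_c=\mathcal E_c/\rho+\epsilon_\mu\ge0$ and the following hold for expectations in every spin state. Here $U\subset c$ is a union of squares of the $\ell$-grid, and $c'$ shares a side with $c$:*

$$n_U/\nu+(T+V)_U/\rho\le C(|U|/\xi^2+X_c), \tag{10}$$

$$\Delta_c(y)\le C(X_c+\langle|A_c-y|^2\rangle),\qquad \Delta_{c'}(y)\le C(\Delta_c(y)+X_c+X_{c'}), \tag{11}$$

$$\mathrm{dist}(y,\mathcal M)^2\le C(X_c+\Delta_c(y)). \tag{12}$$

*Proof.* Summing (9) gives $X_c\ge0$, $n_U\le2\rho|U|+C\nu X_c$ and $\mathcal E_U\le\mathcal E_c+o(\rho)$. This proves (10).

Next sum (9) over four tilings of $c\cup c'$ by dominoes and squares, chosen so that each pair of adjacent $\ell$-squares occurs as a domino. The Poincaré inequality on the grid of squares gives $Q_{c\cup c'}\le C(\xi/\ell)^2\sum_{\rm dominoes}Q_B$. Hence $n_+(c\cup c')\le C\nu(X_c+X_{c'})$, and likewise $n_+(c)\le C\nu X_c$.

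The norm of a one-particle function on $c$ is controlled by its $Q_c$ part and its three averages against $g^2e_a$. Its norm on $c'$ is controlled by its norm on $c$ and its $Q_{c\cup c'}$ part. Apply these two quadratic inequalities to the shifted field $b-\sqrt\rho\sum_a y_ae_a$. This gives (11).

For a single boson mode, $|\langle b\rangle|\le\langle\sqrt n\rangle+\frac12$. Therefore $\langle(\sqrt n-|z|)^2\rangle\le\langle|b-z|^2\rangle+|z|$. Use this for the three valley modes of each $\ell$-square, with $z=\sqrt{\nu_B}\,y_a$. The bracket in (9) controls the squared distance of $(\sqrt{n_a})_a$ from $\sqrt{\nu_B}\mathcal M$. Summing over squares gives (12) with an extra term $o(1)|y|$. This term is absorbed by using $|y|\le1+\mathrm{dist}(y,\mathcal M)$ and enlarging $\epsilon_\mu$. ∎

In the ground state, $\langle X_c\rangle=\epsilon_\mu$. Equations (6) and (10) also give, in every spin state,

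$$\langle n_c^2\rangle\le C\nu^2(1+X_c). \tag{13}$$

### B. Reading the valley of a cell

The *loss channel* with amplitude $\theta(x)\in[0,1]$ mixes each $b_x$ with an empty auxiliary mode. It replaces $b_x$ by $\theta(x)b_x$ in normal-ordered expectations. It only removes particles, so it preserves the hard core.

To *measure* a cell, apply this channel with $\theta^2=1-\nu^{-1/2}g^2$. Project the three orthogonal modes $ge_a$ of the removed field onto coherent states. Divide the outcome by $(\nu^{-1/2}\rho\sum g^2)^{1/2}$, and call the result $y_c\in\mathbb C^3$.

This records $A_c$ with vacuum noise of variance $O(\nu^{-1/2})$. Also $1-\theta$ and $\xi|\nabla\theta|$ are $O(\nu^{-1/2})$. Let $r_c=\langle|A_c-y_c|^2\rangle$ in the state conditioned on the outcomes, with $r_c=0$ for an unmeasured cell. By (10), for any input state,

$$|\mathbb EX_c^{\rm after}-X_c|+\mathbb E\,r_c\le o(1)(1+X_c). \tag{14}$$

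The energies of the other cells are unchanged on average. Measurements in different cells commute. The $y_c$ thus have a joint law, and an adaptive procedure simply reveals some of them.

Let $\hat y_c$ be the point of $\mathcal M$ nearest to $y_c$. Its valley $a(c)$ is the *label* of the cell. Put $Y_c=X_c+r_c$. For measured cells, (11) and (12) give

$$\Delta_c(\hat y_c)\le CY_c,\qquad \mathbf 1[a(c)\ne a(c')]\le C(Y_c+Y_{c'})\quad\text{for adjacent }c,c'. \tag{15}$$

Suppose all cells of the ground state are measured. Then $\mathbb EY_c=o(1)$. Hence the density is $\rho(1+o(1))$, which is the first claim of Theorem B, and adjacent labels agree with probability $1-o(1)$.

In terms of bosons,

$$\mathcal O=\sum_{x,j}\omega^j\Big[\tfrac12(b_x^\dagger b_{x+u_j}+{\rm h.c.})+n_xn_{x+u_j}\Big].$$

The last term has mean $O(\mu\rho N)$ by (10). Since $\sum_j\omega^je_a(u_j)=2\omega^a$, (15) yields

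$$\mathbb E\Big|\langle\mathcal O\rangle_y-2\nu\sum_c\omega^{a(c)}\Big|=o(\rho N).$$

Averaged over the outcomes, the measurement is an on-site loss channel $\Phi$. Thus $\Phi^*(\mathcal O^\dagger\mathcal O)=|\Phi^*\mathcal O|^2+O(N)$. The operator $\Phi^*\mathcal O-\mathcal O$ conserves $n$ and is bounded by $o(1)n$, while $\langle n^2\rangle\le C(\rho N)^2$ by (13). In the original ground state, therefore,

$$\langle\mathcal O^\dagger\mathcal O\rangle^{1/2}\ge2\nu\,\mathbb E\Big|\sum_c\omega^{a(c)}\Big|-o(\rho N). \tag{16}$$

Similarly, $\langle\mathcal O\rangle=0$ shows that each label has probability $1/3+o(1)$. It remains to prove that one label occupies almost the whole sample.

### C. Gluing domains of the same orientation

Cut the sample into square *tiles* of $\Lambda\times\Lambda$ cells. Divide each side of a tile into *segments* of $k$ cells, and *mark* the first cell of each segment. Here $k$ and $\Lambda\geq 4k$ are powers of two. The *rim* of a tile consists of its cells within $k$ cells of its boundary.

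Consider several copies of the spin system, in a product state, and assign each tile to one copy. A *border tile* is one that touches a tile of another copy, possibly at a corner.

**Lemma 3.** *For each $\sigma>0$ there are $k$ and $C_\sigma$ such that the following holds for small $\mu$. Fix a valley $a$, and suppose the marked cells of the border tiles have been measured. Evaluate each tile in its own copy. Then*

$$0\le\sum_t\mathcal E_t/\rho+\sum_{t\ \rm border}F_a(t),$$

$$F_a(t)=\sigma\Lambda+Ck\,\#\{\text{marked cells of }t\text{ with label}\neq a\}+C_\sigma\sum_{c\in{\rm rim}(t)}Y_c .$$

*The constant $C$ does not depend on $\sigma$.*

*Proof.* We construct a spin state and use the fact that its energy is at least $eN$. Keep from each copy the spins of its own tiles. For the moment, omit the terms of $T+V$ that involve two copies. The remaining energy, minus $eN$, is at most $\sum_t\mathcal E_t$.

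Let $s$ run over the segments that separate two copies. Call $s$ *clean* if the marked cells on both sides have label $a$. Give $s$ the width $w_s=\delta$ if it is clean and $w_s=1$ otherwise, where $\delta$ is a small power of $1/2$. Let $Z_s$ be its neighborhood of radius $4w_s\xi$. Let $Y_s$ be the sum of $Y_c$ over the cells within $\sqrt k+5$ cells of $s$. These are rim cells of border tiles.

*Step 1: align the phases.* On each side of a clean segment, let $\vartheta$ be the phase of $\hat y$ at the marked cell. Choose $\vartheta'\in\{-\vartheta,2\pi-\vartheta\}$ at random, with mean zero.

The *core* of this side is its row of cells, less $3\sqrt k$ cells at each end. Within the tile, let $\zeta=1$ on the core, and let $\zeta$ fall linearly to zero over a distance $\sqrt k\,\xi$. Apply $\exp(i\vartheta'\sum_x\zeta(x)n_x)$.

Since $\mathbb E\vartheta'=0$, each retained hopping term is multiplied on average by $1+O(|\nabla\zeta|^2)$. By (10), the changes total at most $C\rho(\sqrt k+Y_s)$ in absolute value. By (15) and repeated use of (11), each core cell now has $\Delta_c(\mathbf e_a)\le C_kY_s$, where $\mathbf e_a$ is the coordinate vector. Moreover,

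$$(T+V)_{Z_s}/\rho+n_{Z_s}/\nu\le C\Omega_s,\qquad \Omega_s=w_sk+\sqrt k+Y_s . \tag{17}$$

*Step 2: interpolate the field.* Put $\varphi=\sqrt\rho\,e_a$ and

$$\theta(x)=\min_s\min\Big\{1,\frac{(\mathrm{dist}(x,s)-\xi^{3/4})_+}{w_s\xi}\Big\}.$$

In the unconstrained Fock space, apply the loss channel with amplitude $\theta$, and then displace the field by $(1-\theta)\varphi$. The new field is $\varphi+\theta(b-\varphi)$. Since $D_j\varphi=0$, its image under $D_j$ is

$$\theta D_jb+[D_j,\theta](b-\varphi).$$

The omitted kinetic terms now vanish, so we restore them. Terms supported where $\theta=1$ are unchanged. The cost in $T-\mu n$ per segment is at most

$$C\rho\Big(\Omega_s+w_s^{-2}\sum_{c\text{ meeting }Z_s}\Delta_c(\mathbf e_a)\Big).$$

Every cell satisfies $\Delta_c(\mathbf e_a)\le C(1+X_c)$. The second term in the bracket is therefore at most $C_\delta\sqrt k+C_{\delta,k}Y_s$ if $s$ is clean, and $C(k+Y_s)$ otherwise.

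*Step 3: restore the hard core.* Let $R=\xi^{1/2}$. Let $\psi(r)$ equal 1 for $|r|\le2$ and decrease logarithmically to zero at $|r|=R$. Let $g_s$ fall linearly from 1 to 0 between the distances $2w_s\xi$ and $3w_s\xi$ from $s$.

For each $s$ in turn, perform the measurement with Kraus operators $\cos\Theta$ and $\sin\Theta$, where

$$\Theta=\frac\pi2\max_{i\ne j}g_s(x_i)\,\psi(x_i-x_j).$$

On the second outcome, empty the $2w_s\xi$-neighborhood of $s$ by a smooth loss channel supported in $Z_s$.

At the end, any two particles within distance 2 both occupy sites where $\theta=1$. Step 2 did not change the occupations of those sites, and this step only removes particles. The final state is therefore a spin state, and $V$ has not increased.

To bound the cost, let $\Pi(r)$ be the mean number of pairs at distance at most $r$ with one member within distance 2 of the support of $g_s$. After Step 2, the pair density is at most

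$$C\big[\theta_x^2\theta_y^2\langle b_x^\dagger b_y^\dagger b_yb_x\rangle+\rho\langle n_x+n_y\rangle+\rho^2\big],$$

with expectations taken before that step. The operations of Step 3 can only decrease it.

For $1\le r\le R+2$, the first term involves a single copy, because $R\ll\xi^{3/4}$. Cover these pairs by boundedly overlapping squares of side comparable to $r$, and use (6) and (17). This gives

$$\Pi(r)\le Cr^2L\rho\,\Omega_s .$$

The measurement multiplies each hopping amplitude by the cosine of the change of $\Theta$ in the hop. Since $|\nabla\psi|\le C/(L(1+|r|))$, it costs at most

$$C\sum_{r\le R+2,\ r\ \rm dyadic}\frac{\Pi(r)}{L^2r^2}+C\,\Pi(R+2)\Big(\frac1{L^2R^2}+\frac1{\delta^2\xi^2}\Big)\le C\rho\,\Omega_s .$$

The second outcome has probability at most $\Pi(R)=o(1)\Omega_s$. A loss channel with amplitude $\sin\phi(x)$ raises $T$ by at most $C\sum_x|\nabla\phi|^2n_x$. This follows from the IMS localization formula, since the removed part has nonnegative kinetic energy. The emptying thus costs at most $C_\delta\rho/\nu$ per particle in $Z_s$. By Cauchy–Schwarz and (13), its mean cost is $o(\rho)(1+Y_s)$ for fixed $\delta$ and $k$.

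Altogether, a segment costs at most

$$\rho\,\big[C\delta k+C_\delta\sqrt k+Ck\,\mathbf 1(s\text{ not clean})+C_{\delta,k}Y_s\big].$$

Choose $\delta$ small and then $k$ large. Summing over the segments proves the lemma. ∎

### D. Locating the walls

Fix a small $\sigma$ and set $\lambda=\sigma/400$. Take $k$ from Lemma 3. We then choose $\Lambda$ large, and finally $\mu$ small.

Group the cells into *blocks* $z$ of $\Lambda\times\Lambda$ cells. Distances between blocks are in the maximum norm, and blocks at distance 1 are adjacent. Let $z^+$ be the $3\times3$ square of blocks around $z$. Give each block an independent coin that shows heads with probability $\lambda$.

A block is *$a$-good* if its coin shows tails and at least a fraction $1-\sigma$ of the cells of $z^+$ have label $a$. It is *bad* if it is $a$-good for no $a$. Adjacent good blocks have the same label, and a block is bad with probability $\lambda+o(1)$.

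Join bad blocks at distance at most 3 into *clusters*. The *extent* $d$ of a cluster is the side of the smallest square of blocks that contains it. A cluster has at least $d/3$ blocks. Define

$$m(G)=\mathbb E\big[\mathbf 1(z\text{ bad})\min\{d(z),G\}\big],$$

where $d(z)$ is the extent of the cluster of $z$. Then $m(4)\le\sigma$ and $m(2G)\le2m(G)$. We shall prove that

$$m(G)\le\sigma\quad\Longrightarrow\quad m(G)\le12\lambda<\sigma/2 \tag{18}$$

for every power of two $G\ge4$, up to the side of the sample in blocks. By induction, (18) then applies at all these scales.

Assume $m(G)\le\sigma$. Lay down a grid of rows and columns of blocks, of width 3 and period $G$, with a uniformly random shift. To *test* a block $z$, measure the cells of $z^+$ not yet measured, and then look at its coin. Test every grid block. Whenever a tested block is bad, test all blocks within distance 3 of it.

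Let $w'$ and $w$ be the mean densities of tested blocks and of tested bad blocks. A cluster meets the grid with probability at least $\min\{1,d/G\}$. Hence

$$m(G)\le Gw,\qquad w'\le6/G+49w,\qquad w\le m(G). \tag{19}$$

Let $W'$ and $W$ be the corresponding densities weighted by $\sum_{c\in z^+}X_c$, evaluated in the final conditional state. The coin of $z$ is independent of everything before it is examined, and later operations do not act on $z^+$. Tested blocks showing heads therefore have density $\lambda w'$, and

$$W\ge\lambda W' . \tag{20}$$

This is the purpose of the coins: they bound the energy in all tested regions by the energy in the bad ones.

By (14), the mean increase of the energy per block, in units of $\rho$, is $o(1)(w'+W')$. So is the mean of $\sum_c r_c$ per block.

If a bad block shows tails, the most frequent label in $z^+$ occupies a fraction between $1/3$ and $1-\sigma$. By the isoperimetric inequality in a square, $z^+$ contains at least $\sqrt\sigma\Lambda/C$ adjacent pairs of cells with different labels. Equation (15) now gives

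$$\sqrt\sigma\,\Lambda\,(w-\lambda w')\le CW+o(1)(w'+W'). \tag{21}$$

Next we assign labels to the untested blocks. We use the fact that, for a finite subset of $\mathbb Z^2$ connected through sides or corners, the neighbors visible from infinity form a connected set [13].

A component of untested blocks lies within one square of the grid. Its neighbors are tested and good, and all are visible from outside because the tested set is connected. They thus share one label, which we assign to the component. Tested good blocks keep their own labels.

Suppose a block is assigned the label $a$ but is not $a$-good. By the same fact, it belongs to, or is surrounded by, a cluster that missed the grid. Such a cluster has $d<G$. Translation invariance bounds the probability of this event by

$$\mathbb E\big[\mathbf 1(z\text{ bad},\,d<G)\,d^2/|\text{cluster}|\big]\le3m(G)\le3\sigma . \tag{22}$$

Discard all blocks within distance 2 of a tested bad block. Let $\mathcal A_a$ be the set of remaining blocks with assigned label $a$. By (19), (22) and the equal frequency of the labels,

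$$p_a:=\mathbb P(z\in\mathcal A_a)\ge1/4 .$$

The outer boundary $\partial^{\rm out}\mathcal A_a$ consists of discarded blocks. The inner boundary $\partial^{\rm in}\mathcal A_a$ consists of tested $a$-good blocks. Both have density at most $49w$.

### E. Removing the walls

Define the tile $t_z$ as the block $z$ shifted by a vector chosen uniformly in $\{0,\dots,\Lambda-1\}^2$, in units of cells. The shift is the same for all $z$ and independent of the tests. Averaging over the position of a cut in this way is De Giorgi's device.

We have $t_z\subset z^+$, and the discarded tiles cover $z^+$ for each tested bad $z$. Before the tests, $\sum_c\langle\mathcal E_c\rangle=0$. Since $X_c\ge0$,

$$\sum_a\mathbb E\big[\mathbf 1(z\in\mathcal A_a)\,\mathcal E_{t_z}\big]/\rho\le-W/9+o(1)(w'+W'). \tag{23}$$

Now fix $a$. Take a sequence of independent copies of the ground state, each tested with its own grid and coins. Give $t_z$ to the first copy in which $z\in\mathcal A_a$. Almost surely only finitely many copies are needed. This way of covering the plane is Matheron's dead leaves model [14].

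Measure those marked cells of the border tiles that have not yet been measured, and apply Lemma 3. By (14), the mean energy cost of these extra measurements can be absorbed by doubling $F_a$.

Copy $j$ owns $t_z$ when $z$ lies in its set $\mathcal A_a$ and in none of the earlier sets. The second condition is independent of copy $j$ and has probability $(1-p_a)^{j-1}$. If $t_z$ is a border tile, then either $z\in\partial^{\rm in}\mathcal A_a$ in copy $j$, or $z\in\partial^{\rm out}\mathcal A_a$ in an earlier copy.

In the latter case, the earlier copies contribute a factor at most $(j-1)(1-p_a)^{j-2}\,\mathbb P(z\in\partial^{\rm out}\mathcal A_a)$. Summing over $j$ and multiplying by $p_a$, we find

$$\begin{aligned}0\le{}&\mathbb E[\mathbf 1(z\in\mathcal A_a)\mathcal E_{t_z}]/\rho+2\,\mathbb E[\mathbf 1(z\in\partial^{\rm in}\mathcal A_a)F_a(t_z)]\\&+2p_a^{-1}\,\mathbb P(z\in\partial^{\rm out}\mathcal A_a)\,\mathbb E[\mathbf 1(z\in\mathcal A_a)F_a(t_z)].\end{aligned} \tag{24}$$

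Average over the shift. A given cell lies in the rim of $t_z$ with probability at most $4k/\Lambda$. Each of the $4\Lambda/k$ marked cells is uniformly distributed over a $\Lambda\times\Lambda$ window in $z^+$. If $z$ is $a$-good, it has a wrong label with probability at most $9\sigma$. The second term of (24) is therefore at most

$$C\sigma\Lambda w+C_\sigma W'/\Lambda+o(1)(w'+W').$$

For the third term, use (22) and $\mathbb EY_c=o(1)$. It is at most $C\sigma\Lambda w$.

Sum (24) over $a$ and insert (23):

$$W/9\le C\sigma\Lambda w+C_\sigma W'/\Lambda+o(1)(w'+W').$$

Choose $\Lambda\ge36C_\sigma/\lambda$. By (20), the terms in $W'$ can then be absorbed, leaving $W\le C\sigma\Lambda w+o(1)w'$. With (21) this gives

$$w\le C\sqrt\sigma\,w+(\lambda+o(1))\,w' .$$

The constant $C$ is independent of $\sigma$, so we may assume $C\sqrt\sigma\le1/4$. Equation (19) then yields $w\le12\lambda/G$ and $m(G)\le12\lambda$. None of the estimates depends on $G$. This proves (18).

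Finally, take $G$ equal to the side of the sample in blocks. The sets $\mathcal A_a$ have mean total boundary at most $CwG^2\le C\sigma G$, and the discarded blocks have density at most $C\sigma$. On the torus, a set occupying at most half the volume has size at most $CG$ times its boundary. The largest of the three sets therefore covers a mean fraction at least $1-C\sigma$ of the blocks.

By (22), a single label then covers a mean fraction at least $1-C\sigma$ of the cells. Equation (16) gives

$$\langle\mathcal O^\dagger\mathcal O\rangle^{1/2}\ge(1-C\sigma-o(1))\,2\rho N .$$

Since $\sigma$ is arbitrarily small, Theorem B is proved.

## V. Concluding remarks

Near saturation the selection has a simple cause. In two dimensions, the leading repulsion between two slow magnons is fixed by the determinant of their relative dispersion. This determinant is larger when their anisotropic valleys point in different directions, as (1) shows. The magnons therefore share one valley. The same inequality splits the tower of Ref. [5] and gives the domain walls a positive tension.

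The results have four limitations.

- They do not reach zero field or the bottom of the tower, where the selection for spin 1/2 remains unproved.
- Theorem B establishes long-range order of the stripe orientation. It does not establish long-range order of the transverse spin direction.
- The thresholds on $N$ and $\mu$ are not explicit, and the small parameters are inverse logarithms.
- At $\alpha=1/3$ the valleys are isotropic. Equation (2) still holds there, but it does not split the tower.

The point $\alpha=1/3$ is where Ye and Chubukov [7] found the stripe state unstable. Theorem B shows that every other $\alpha$ in $(1/8,1)$ has stripe orientational order sufficiently close to saturation.
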